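\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\begin{document}

\title{Lantern substitutions and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Endo and Gurtas that lantern
substitutions in a fiber sum of Lefschetz fibrations, followed by blowups,
yield a homeomorphic but non-diffeomorphic $4$-manifold.
The minimality of the fiber sum is proved rather than quoted.
It follows from Taubes' existence theorem for pseudoholomorphic curves
by taking one limit and one double cover.
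\end{abstract}

\maketitle

\section{Introduction}

A positive relator in a mapping class group determines a Lefschetz fibration,
so rewriting the relator is a surgery on a symplectic $4$-manifold.
Endo and Gurtas \cite{EG} showed that the surgery belonging to the lantern
relation is the rational blowdown of a $-4$-sphere.
Their main theorem (\cite{EG}, Theorem 4.1) says that, in a suitable fiber sum,
$k$ such surgeries followed by $k$ blowups preserve the homeomorphism type
and change the smooth structure.
The hard point is that the fiber sum contains no $-1$-sphere,
and for this they quote Usher \cite{U}.

Usher, extending work of Li and Stipsicz \cite{LS}, degenerates the sum into its
two summands. He is left to prove that $(K+F)\cdot C\geq 0$ for holomorphic
spheres $C$ in a summand, where $K$ is the canonical class and $F$ the fiber.
This takes five cases, which involve the structure theory of symplectic manifolds
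with $b_2^+=1$ and the chambers of rational surfaces.
The simplest later argument known to us is Baykur's \cite{B}, which builds on
Stipsicz's idea \cite{S} of summing a fibration with itself.
With a generic fibered almost complex structure he makes the $-1$-sphere a
multisection. He then cuts it in two, doubles each half, and estimates the
components by the Seiberg--Witten adjunction inequality and its analogue for
spheres. That text is brief, but a half can be doubled only after its boundary,
a closed braid in $F\times S^1$, has been matched with the reflected braid.
This step is not spelled out in \cite{B}, and it is not a formality:
a twisted double may have a section while the untwisted double has none \cite{BH}.

In this paper we degenerate first, as Usher does, and double afterwards.
Only closed curves are then doubled, and doubling them just means taking
preimages under a double cover. The canonical class of the cover is the pullback
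of $K+F$, which gives $2(K+F)\cdot C\geq -1$ at once, and Usher's inequality
follows by parity. This step (Lemma \ref{cover}) is our contribution;
the degeneration and the use of self-sums come from the papers above.
The resulting proof needs no theory of manifolds with $b_2^+=1$,
no generic almost complex structure, no cutting or isotopy of surfaces,
and no Seiberg--Witten adjunction inequality.
It covers the full theorem of Endo and Gurtas, for all gluing maps.
We do not treat the more general symplectic sums of \cite{U}.

Section 2 fixes notation and lists the standard results that we use.
In Section 3 we recover the rational blowdown without Kirby diagrams.
The main theorem is stated and proved in Section 4,
and Section 5 contains two examples.

\section{Lantern substitutions and fiber sums}

Let $F$ be a closed oriented surface of genus $g\geq 2$.
A {\it positive relator} is a word $\varrho$ in essential simple closed curves on
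$F$ such that the corresponding product of right-handed Dehn twists is isotopic
to the identity. It determines a Lefschetz fibration $M_\varrho\to S^2$,
which is unchanged by elementary transformations and simultaneous conjugations
of $\varrho$ (\cite{GS}, Chapter 8).
As in \cite{EG}, a fiber of a Lefschetz fibration over $S^2$ has at most one
critical point and contains no $-1$-sphere.
The letter $F$ also stands for a regular fiber and for its class.

\begin{defn}\label{lantern}
Let $\Sigma\subset F$ be a four-holed sphere which is a regular neighborhood of
two curves $a,b$ with geometric intersection number $2$ and algebraic
intersection number $0$. Let $d_1,\dots ,d_4$ be its boundary curves.
There is a curve $c\subset\Sigma$ for which the {\it lantern relation}
\[
t_{d_1}t_{d_2}t_{d_3}t_{d_4}=t_at_bt_c
\]
holds relative to $\partial\Sigma$.
An {\it $L$-substitution} replaces a subword $d_1d_2d_3d_4$ of a positive
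relator with $abc$.
\end{defn}

We identify the base of a Lefschetz fibration with $\CP^1$ so that the local
coordinates at the critical values are holomorphic, and so that the closure of
$D=\{|z|<1\}$ contains no critical value.

\begin{defn}\label{sum}
Let $f_i:X_i\to\CP^1$ $(i=1,2)$ be Lefschetz fibrations with fiber $F$,
trivialized over a neighborhood of $\overline D$, and let $0<t<1$.
The {\it fiber sum} $X_1\#_FX_2$ is the union of $\{|f_1|>t\}$ and $\{|f_2|>t\}$,
glued along $F\times\{t<|z|<1\}$ by $(w,z)\mapsto (w,t/z)$.
The trivializations are arbitrary, so all twisted fiber sums are included.
\end{defn}

The Euler characteristic and the signature of $X=X_1\#_FX_2$ are
\begin{equation}\label{add}
e(X)=e(X_1)+e(X_2)+4g-4,\qquad \sigma(X)=\sigma(X_1)+\sigma(X_2).
\end{equation}
Since $e+\sigma=2(1-b_1+b_2^+)$, we see that
\begin{equation}\label{bplus}
e(X_i)+\sigma(X_i)\geq 2\ \ (i=1,2)\quad\Longrightarrow\quad b_2^+(X)\geq 3.
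\end{equation}

A {\it curve} in a closed almost complex $4$-manifold $(Y,J)$ is the image of a
somewhere injective $J$-holomorphic map from a closed connected Riemann surface.
Its genus is that of the domain. We put $K=-c_1(Y,J)$ and identify
$H_2(Y;\mathbb{Q})$ with $H^2(Y;\mathbb{Q})$.
A class is {\it effective} if it is a finite, possibly empty, sum of classes of
curves, with repetitions allowed. We use four standard results.

\smallskip

(A) {\it Intersections} (\cite{MS}, Sections 2.5 and 2.6).
A nonconstant holomorphic map from a closed connected Riemann surface covers a
curve. Distinct curves intersect nonnegatively.
A curve $C$ of genus $h$ satisfies $C^2+K\cdot C\geq 2h-2$,
with equality if it is embedded.

\smallskip

(B) {\it Gromov compactness} (\cite{MS}, Chapter 5).
In a symplectic manifold with a compatible almost complex structure, take a
sequence of holomorphic spheres of bounded area lying in a compact set.
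A subsequence converges to a finite union of holomorphic spheres.
The images converge in the Hausdorff sense, and the homology classes are
eventually equal to the sum of the classes of the limit spheres.

\smallskip

(C) {\it Taubes' theorems} (\cite{T1} and \cite{T2}, Theorem 1.3).
Let $Y$ be a closed symplectic $4$-manifold with $b_2^+>1$, with any compatible
$J$. The set of Seiberg--Witten basic classes, which is invariant under
orientation-preserving diffeomorphisms, contains $\pm K$.
For each basic class $\beta$, the class $(K+\beta)/2$ is effective;
in particular $K$ is effective.
By the vanishing theorem for connected sums, $Y$ contains no smooth $+1$-sphere
(cf. \cite{GS}, Theorem 10.1.14).

\smallskip

(D) {\it The Thurston--Gompf construction}
(\cite{GS}, proof of Theorem 10.2.18).
Fix a K\"ahler structure $(\omega_F,j)$ on $F$ and an area form $\tau$ on $\CP^1$.
Let $f:X\to\CP^1$ be a Lefschetz fibration, trivialized as in
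Definition \ref{sum}. For every large $R$ there are a symplectic form $\omega$
and a compatible $J$ on $X$ such that $f$ is holomorphic and
$(\omega,J)=(\omega_F+R\tau,\ j\oplus i)$ on $F\times D$.

\smallskip

Let us indicate how (D) is read off from the cited proof.
There a partition of unity on the base is used to patch local forms into a closed
$2$-form $\eta$, positive on the fibers and standard near the critical points.
Let $\omega_F$ be the only local form used over $D$, and put
$\omega=\eta+Rf^*\tau$.
On $\ker df$ let $J$ be a positively oriented complex structure, equal to $j$ over
$D$ and standard near the critical points.
On the $\eta$-orthogonal complement let $J$ be the lift of $i$.
Near the critical points this is the standard structure, so it extends over them,
and it is compatible with $\omega$ for large $R$.

\section{Rational blowdowns via conics}

Let $C_2$ be the disk bundle over $S^2$ of Euler number $-4$, and let $B_2$ be the
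complement of an open tubular neighborhood of a smooth conic in $\CP^2$.
The {\it rational blowdown} along $C_2$ replaces $C_2$ with $B_2$
(\cite{FS}; \cite{GS}, Section 8.5).
The following is Theorem 3.1 of \cite{EG}. Our proof rests on the known fact that
the lantern relation is the monodromy of a pencil of conics (cf. \cite{AS}).

\begin{thm}\label{bd}
If an $L$-substitution turns $\varrho$ into $\varrho'$, then $M_{\varrho'}$ is a
rational blowdown of $M_\varrho$ along $C_2$. In particular,
$e(M_{\varrho'})=e(M_\varrho)-1$ and $\sigma(M_{\varrho'})=\sigma(M_\varrho)+1$.
\end{thm}

\begin{proof}
The words $d_1d_2d_3d_4$ and $abc$ define Lefschetz fibrations $N$ and $N'$ over a
disk with fiber $\Sigma$. The lantern relation holds relative to $\partial\Sigma$,
so $M_{\varrho'}$ arises from $M_\varrho$ by replacing $N$ with $N'$.

As the $d_i$ are disjoint, we may move the four critical points of $N$ into one
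fiber, of which $N$ is a regular neighborhood. This fiber is a sphere $S$
together with four normal disks, so $N$ is a disk bundle over $S$.
The fiber has intersection number $0$ with $S$, whence $S^2=-4$ and $N\cong C_2$.

Now take the pencil of conics through four general points of $\CP^2$.
Deleting a neighborhood of one smooth member leaves a Lefschetz fibration of $B_2$
over a disk, whose fiber is a four-holed sphere.
Its total monodromy, as for any pencil, is the product of the boundary twists.
If we parametrize the pencil by the cross-ratio $\lambda$ of the base points,
a smooth member is $\CP^1$ with marked points $0,1,\infty,\lambda$,
and the singular members occur at $\lambda=0,1,\infty$.
Thus the three vanishing cycles encircle arcs from $\lambda$ to $0,1,\infty$ which
meet only at $\lambda$. Any two of them cross twice and separate the four marked
points from one another, so we may identify the fiber with $\Sigma$ in such a way
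that the first two are $a$ and $b$. The lantern relation forces the third to be
$c$. Hence $N'\cong B_2$.

Finally, $(e,\sigma)$ is $(2,-1)$ for $C_2$ and $(1,0)$ for $B_2$,
and both invariants are additive.
\end{proof}

\section{Smooth structures}

Let $\varrho$ be a positive relator with $e(M_\varrho)+\sigma(M_\varrho)\geq 2$.
Let $\varrho'$ result from $\varrho$ by $k\geq 1$ $L$-substitutions, together with
any elementary transformations and simultaneous conjugations.
Let $\varsigma$ be a positive relator such that the complement
$M_\varsigma-\nu F$ of a fibered neighborhood of a regular fiber is simply
connected. Assume that $\varsigma$ contains a separating curve or that $16$ does
not divide $\sigma(M_\varrho)+\sigma(M_\varsigma)$.
With arbitrary gluings, put
\[
M_1=M_\varrho\#_FM_\varsigma,\qquad M_2=M_{\varrho'}\#_FM_\varsigma .
\]

\begin{thm}[Endo--Gurtas]\label{exotic}
The manifolds $M_1$ and $M_2\#k\CPb$ are homeomorphic and are not diffeomorphic.
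Neither of them dissolves.
\end{thm}

The proof uses two lemmas and a proposition.
The first lemma is well known (cf. \cite{U}, Section 3.1).

\begin{lem}\label{negative}
Let $Y$ and $J$ be as in {\rm (C)}. A curve $C\subset Y$ with $K\cdot C<0$ has
genus $0$ and satisfies $K\cdot C=-1$.
\end{lem}

\begin{proof}
The class $K$ is effective and $C$ meets every other curve nonnegatively,
so $C^2<0$. Then $2h-2\leq C^2+K\cdot C\leq -2$, which forces $h=0$ and
$K\cdot C=-1$.
\end{proof}

\begin{lem}\label{cover}
Let $f:X\to\CP^1$ and $J$ be as in {\rm (D)}, and assume $e(X)+\sigma(X)\geq 2$.
Then $(K+F)\cdot C\geq 0$ for every curve $C\subset X$.
\end{lem}

\begin{proof}
If $C$ lies in a fiber, then $F\cdot C=0$, and $C$ is either the whole fiber or an
embedded component of square $-1$ and genus $h\geq 1$.
Accordingly $K\cdot C$ is $2g-2$ or $2h-1$, and both are positive.

Otherwise let $u:S\to X$ parametrize $C$, so that $f\circ u$ is nonconstant.
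Choose a holomorphic map $p:\CP^1\to\CP^1$ of degree two whose branch values are
regular values of both $f$ and $f\circ u$. Then
\[
\widetilde X=\{(q,z)\in X\times\CP^1\mid f(q)=p(z)\}
\]
is an almost complex, hence symplectic, submanifold of $X\times\CP^1$.
The projection $\pi:\widetilde X\to X$ is a double cover branched along two
regular fibers, so the Hurwitz formula gives $K_{\widetilde X}=\pi^*(K+F)$.
Cutting the base along an arc of regular values between the branch values shows
that $\widetilde X$ is a fiber sum of two copies of $X$.
Thus $b_2^+(\widetilde X)>1$ by \eqref{bplus}.

The pullback of $\pi$ by $u$ is a smooth double cover of $S$, and it is connected
because it has branch points. Hence $\widetilde C=\pi^{-1}(C)$ is a single curve,
of degree two over $C$. Lemma \ref{negative} yields
\[
2(K+F)\cdot C=K_{\widetilde X}\cdot\widetilde C\geq -1 .
\]
The left side is even, so it is nonnegative.
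\end{proof}

We next degenerate the fiber sum as in \cite{IP} and \cite{U}, Section 2.
In our situation the degeneration takes place in a union of two products.

\begin{prop}\label{minimal}
If $e(X_i)+\sigma(X_i)\geq 2$ for $i=1,2$, then $X=X_1\#_FX_2$ contains no smoothly
embedded sphere of square $-1$.
\end{prop}

\begin{proof}
Apply (D) to $X_1$ and $X_2$ with the same $\omega_F$, $j$ and $R$, and give $D$
the form $R\tau$. Glue two products along their common open subset to form
\[
Z=(X_1\times D)\cup_{F\times D\times D}(D\times X_2).
\]
The product structures agree on the overlap, so $Z$ has a symplectic form $\Omega$
and a compatible almost complex structure.
The maps $f_1\times{\rm id}$ and ${\rm id}\times f_2$ define a holomorphic map
$(x,y):Z\to\CP^1\times\CP^1$.
For $0\leq t\leq 1/4$ let $Z_t$ be the preimage of the closure of $\{xy=t\}$.
All $Z_t$ lie in the compact set where $\min(|x|,|y|)\leq 1/2$, and
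$Z_0=(X_1\times 0)\cup(0\times X_2)$.
For $t>0$, the set $Z_t$ is the union of the graphs of $t/f_i$ over
$\{|f_i|>t\}$. By Definition \ref{sum} it is an almost complex submanifold
diffeomorphic to $X$, and it moves by an isotopy as $t$ varies.

Put $\kappa=-c_1(Z)+x^*[{\rm pt}]+y^*[{\rm pt}]\in H^2(Z)$.
The closure of $\{xy=t\}$ has bidegree $(1,1)$, while the normal bundles of $X_1$
and $X_2$ in $Z$ are trivial. Therefore
\begin{equation}\label{kappa}
\kappa|_{Z_t}=K_{Z_t}\quad (t>0),\qquad \kappa|_{X_i}=K_{X_i}+F .
\end{equation}

Suppose that $E\subset X$ is a smooth $-1$-sphere, and carry it into each $Z_t$
$(t>0)$ by the isotopy. Write $K=K_{Z_t}$.
The integer $m=\kappa\cdot E=K\cdot E$ is independent of $t$, and it is odd
because $K$ is characteristic.
The sphere $E$ splits off a summand $\CPb$, and complex conjugation on this
summand gives a diffeomorphism which acts on homology by
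$\alpha\mapsto\alpha+2(\alpha\cdot E)E$.
By \eqref{bplus} and (C), the image $-K-2mE$ of $-K$ is a basic class,
and so $-mE$ is effective in $Z_t$.
Since $K\cdot(-mE)=-m^2<0$, one of its curves $S_t$ has $K\cdot S_t<0$.
By Lemma \ref{negative}, $S_t$ is a sphere with $\kappa\cdot S_t=-1$.
Its area is at most $[\Omega]\cdot(-mE)$, which does not depend on $t$.

By (B), along some sequence $t\to 0$ the spheres $S_t$ converge to a union of
holomorphic spheres in $Z_0$, on which $\kappa$ has total value $-1$.
By the identity theorem, $x$ or $y$ vanishes identically on each of these spheres,
so each lies in $X_1$ or $X_2$.
But then $\kappa$ is nonnegative on each of them, by \eqref{kappa} and
Lemma \ref{cover}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Write $M_2'=M_2\#k\CPb$. For the homeomorphism we argue as in \cite{EG}.
Each of $M_\varrho-\nu F$ and $M_{\varrho'}-\nu F$ is $F\times D^2$ with
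$2$-handles attached, so its fundamental group is generated by loops in a fiber.
These loops die in $M_\varsigma-\nu F$, and thus $M_1$ and $M_2'$ are simply
connected. They have the same $e$ and $\sigma$ by Theorem \ref{bd} and
\eqref{add}. Since $M_\varsigma$ is simply connected,
$e(M_\varsigma)+\sigma(M_\varsigma)\geq 2$.
Hence both $M_1$ and $M_2'$ have $b_2^+\geq 3$, by \eqref{bplus},
and $b_2^-\geq k$.

The intersection form of $M_2'$ is odd. So is that of $M_1$: either a separating
curve in $\varsigma$ gives a fiber component of square $-1$, or
$16\nmid\sigma(M_1)$ and Rokhlin's theorem applies.
Odd indefinite unimodular forms are determined by rank and signature,
and closed simply connected smooth $4$-manifolds with isomorphic forms are
homeomorphic \cite{Fr}. So $M_1$ and $M_2'$ are homeomorphic.

Both manifolds are symplectic with $b_2^+>1$, so by (C) neither contains a
$+1$-sphere. Thus neither is a connected sum of copies of $\CP^2$ and $\CPb$;
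as their forms are odd, this says that neither dissolves.
Finally, $M_2'$ contains a $-1$-sphere, whereas by Proposition \ref{minimal}
and the above $M_1$ contains no sphere of square $\pm 1$.
So there is no diffeomorphism between them, whether it preserves or reverses
orientation.
\end{proof}

\begin{rem}
The relator $\varrho'$ entered the proof only through the equalities
$e(M_{\varrho'})=e(M_\varrho)-k$ and $\sigma(M_{\varrho'})=\sigma(M_\varrho)+k$.
The conclusion therefore holds for any other substitution with this effect on $e$
and $\sigma$.
\end{rem}

\section{Examples}

The first example shows why the double cover is needed, and the second shows the
role of the bound on $e+\sigma$.

\begin{exmp}
Let $g=2$, let $c_1,\dots ,c_5$ be the standard chain of curves, and take
$\varrho=\varsigma=(c_5c_4c_3c_2c_1^2c_2c_3c_4c_5)^2$.
Then $M_\varrho\cong\CP^2\#13\CPb$ has $b_2^+=1$, so Lemma \ref{negative} does not
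apply to either summand. It does apply to their double covers, which have $e=36$,
$\sigma=-24$ and $b_2^+=5$.
Four $L$-substitutions in $\varrho$ are carried out in Example 5.3 of \cite{EG}.
For the resulting $\varrho'$, the manifolds $M_1$ and $M_2\#4\CPb$ are two distinct
exotic copies of $5\CP^2\#29\CPb$.
\end{exmp}

\begin{exmp}
The product $X=F\times\CP^1$ has $e+\sigma=4-4g<0$, and a horizontal sphere $C$
has $(K+F)\cdot C=-1$. Here the double cover is $X$ again and has $b_2^+=1$.
Proposition \ref{minimal} fails for this summand too, since summing with $X$
leaves any fibration, and any $-1$-sphere in it, unchanged.
\end{exmp}

\end{document}
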